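\documentclass[12pt,leqno,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[margin=27mm]{geometry}
\usepackage{sectsty}
\sectionfont{\large}
\subsectionfont{\normalsize}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fock}{\mathcal{F}}
\newcommand{\ini}{\mathsf{h}}
\newcommand{\mul}{\mathsf{k}}
\newcommand{\mmul}{{\widehat{\mul}}}
\newcommand{\opsp}{\mathsf{V}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
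\newcommand{\std}{\,\mathrm{d}}
\newcommand{\evec}[1]{\varepsilon(#1)}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\vp}{|\omega\rangle\langle\omega|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\LARGE Optimal rates for the random-walk\\[0.25ex]
approximation of vacuum cocycles}\\[1.5ex]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
The best rate is found at which quantum random walks with step size
$h$ can approximate quantum stochastic cocycles. For smooth test
vectors, the standard embedding of toy Fock space gives an error of
order $h^{1/2}$, and no tensor-product embedding does better. Two new
embeddings are constructed, neither of which depends on the walk. The
first preserves vacuum adaptedness and gives the order
$h\sqrt{\log(1/h)}$, which is optimal among adapted embeddings. The
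second gives the order $h$, which is optimal among all embeddings. The
estimates are valid on any operator space and for noise of any
multiplicity. They extend to all square-integrable test functions, and
hold in operator norm on a scale of Sobolev spaces. As a consequence,
repeated interactions approximate a quantum dynamical semigroup to
first order in the Bures distance.
\end{abstract}

\noindent
{\footnotesize\textit{Key words:} quantum random walk; repeated
interactions; toy Fock space; vacuum cocycle; strong approximation;
rate of convergence; Bures distance.}

\smallskip\noindent
{\footnotesize\textit{MSC 2020:} 81S25 (primary); 46L07, 46L53, 60F17
(secondary).}

\section{Introduction}

Consider a simple random walk with steps of size $h^{1/2}$, taken at
intervals of length $h$. To measure its distance from Brownian motion,
the two processes must be placed on one probability space, and the
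result depends on how this is done. Skorokhod's embedding gives an
error of order $h^{1/4}$, up to logarithms \cite{Kie69}. The
construction of Koml\'os, Major and Tusn\'ady \cite{KMT75} doubles the
exponent, giving the best possible order $h^{1/2}\log(1/h)$.

The corresponding problem for quantum random walks is solved below. A
walk $(\phi^{(n)})_{n\geq0}$ acts on toy Fock space, whereas its
limit, a vacuum cocycle $j$ with generator $\psi$, acts on Boson Fock
space. The role of a coupling is played by an isometry $W$ from the
first space to the second, which turns the walk into a family
$(J^W_n)_{n\geq0}$ that can be compared with $j$. Belton's
Donsker-type theorem \cite[Theorem~5.7]{Bel10} concerns the standard
choice of $W$. It states that the embedded walk converges to $j$ on
exponential vectors $\evec{f}$, provided that $h\to0$ and the scaled
generator $\zeta$ of the walk tends to $\psi$.

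The main result here, Theorem~\ref{thm:main}, contains that theorem
and determines how fast the convergence can be made. If $f$ and its
derivative are square integrable, it gives
\[
\max_{nh\leq T}\bigl\|\bigl(J^W_n(a)-j_{nh}(a)\bigr)E_{\evec{f}}\bigr\|
\leq C\bigl(\|\zeta-\psi\|_\mmul+\rho\bigr)\|a\|,
\]
where
\[
\rho=\begin{cases}
h^{1/2}&\text{for the standard embedding},\\
h\sqrt{1+\log(1/h)}&\text{for an adapted embedding }W^1_h,\\
h&\text{for an embedding }W^2_h.
\end{cases}
\]
The new embeddings do not depend on the generators, on $f$ or on $T$.
For the usual repeated-interaction models the term $\|\zeta-\psi\|_\mmul$
is $O(h)$, so once again a better embedding doubles the exponent.
Theorem~\ref{thm:lower} shows that the three orders are optimal among
tensor-product, adapted and arbitrary embeddings, respectively, even
if the walk may be chosen freely. Theorem~\ref{thm:sobolev} replaces
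convergence on exponential vectors by convergence in operator norm on
Sobolev spaces, with the optimal rate for each order of smoothness.

Convergence theorems for quantum random walks were obtained by Lindsay
and Parthasarathy \cite{LiP88}, Attal and Pautrat \cite{AtP06} and
Sahu \cite{Sah08}. Bouten and van Handel allow unbounded coefficients
in the unitary case \cite{BvH08}, Das and Lindsay work in Banach
algebras \cite{DaL15}, and Belton, Gnacik and Lindsay give a treatment
through semigroups \cite{BGL18}. In these approaches each particle is
placed in the Fock space of its own time interval, as in \cite{Att03}.
The same is true of the collision model whose error is estimated by
Trivedi, Yu and Malz \cite[\S3.4]{TYM26}. An upper bound of order
$h^{1/2}$ for the standard embedding and smooth $f$ is implicit in the
proof of \cite[Theorem~5.7]{Bel10}. The matching lower bound below
resembles that of Clark and Cameron for classical stochastic
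differential equations \cite{ClC80}. For a single bosonic mode there
is a familiar embedding which is not a tensor product, that of
Holstein and Primakoff (see \cite{GuK06}), but it is defined only on
permutation-invariant vectors, and so does not suffice for
time-ordered products.

Section~\ref{sec:walks} recalls what is needed from \cite{Bel10}, and
the new embeddings are constructed in Section~\ref{sec:embed}. The
standard embedding misses those configurations in which two quanta
occupy the same time interval. They have measure of order $h$, which
accounts for the error $h^{1/2}$. The projection onto them is written
in the form $X+X^*$, where $X$ is of order $h$ on piecewise-smooth
functions, and a polar decomposition converts $X$ into an embedding.
In Section~\ref{sec:kernels}, Belton's Wiener--It\^o expansions are
written with integral kernels, in the manner of Maassen and Meyer
\cite{Mey95}; this reduces the problem to estimates for scalar
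operators. The upper bounds are assembled in Section~\ref{sec:rates},
for both vacuum-adapted and identity-adapted cocycles, and the lower
bounds are proved in Section~\ref{sec:lower}.
Section~\ref{sec:bures} has a consequence whose statement involves no
embedding: a dimension-free bound of order $h$ for the Bures distance
between a discrete semigroup and its limit.

\subsection{Conventions and notation}

Throughout, $0<h\leq1$, $T\geq1$ and $M\geq1$. The intervals
$[ph,(p+1)h[$, where $p\in\Z_+=\{0,1,\ldots\}$, are called
\emph{cells}, and $\Lambda_h:=(1+\log(1/h))^{1/2}$. The index $\ell$
always runs over the powers of two, $1,2,4,\ldots$. Constants called
$C$ or $c$ may change from line to line, and no attempt is made to
optimise them.

Inner products are linear on the right. Given a vector $x$, the map
$u\mapsto u\otimes x$ is written $E_x$ and its adjoint $E^x$. An
operator and its ampliations share the same symbol, so operators on
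scalar functions also act on functions with values in a Hilbert
space. The unadorned norm of a function is its $L^2$ norm.

\section{Walks, cocycles and embeddings}\label{sec:walks}

\begin{notation}
Fix Hilbert spaces $\ini$ and $\mul$. Put $\mmul:=\C\oplus\mul$,
$\widehat{x}:=(1,x)$ for $x\in\mul$ and $\omega:=\widehat{0}$. Let
$\Delta_m:=\{\bt\in\R_+^m:t_1<\cdots<t_m\}$, with $\Delta_0$ a point
of unit mass, and let $\Z_+^{m,\uparrow}:=\Delta_m\cap\Z_+^m$. The
points of $\Delta_m$ whose coordinates lie in distinct cells form a
set $\Delta_m^h$, which is a union of cubes of side $h$ indexed by
$\Z_+^{m,\uparrow}$. \emph{Boson Fock space} and \emph{toy Fock space}
are
\[
\fock:=\bigoplus_{m\geq0}L^2(\Delta_m;\mul^{\otimes m})
\qquad\text{and}\qquad
\Gamma:=\bigotimes_{p\geq0}\mmul
=\bigoplus_{m\geq0}l^2(\Z_+^{m,\uparrow};\mul^{\otimes m}),
\]
where the tensor product is stabilised by $\omega$. The components of
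$\xi\in\ini\otimes\fock$ are written $\xi_m$, and the number operator
$N$ multiplies $\xi_m$ by $m$. If $f\in L^2(\R_+;\mul)$ then
$\evec{f}$ has components
$f^{\otimes m}(\bt):=f(t_1)\otimes\cdots\otimes f(t_m)$, and
$\Omega:=\evec{0}$.

For an interval $J$, let $\fock_J$ be the Fock space over
$L^2(J;\mul)$. The projection onto $\fock_{[0,t[}$ is $\E_t$, and
$\E^\Gamma_n:=I_{\mmul^{\otimes n}}\otimes\vp_{[n}$, where the
subscript $[n$ indicates a tensor product over all sites $p\geq n$.

The co-isometry $D_h\colon\fock\to\Gamma$ sends $\xi_m$ to the family
of its integrals over the cubes of $\Delta^h_m$, multiplied by
$h^{-m/2}$. Thus the projection $P:=D_h^*D_h$ averages over each cube
and gives zero outside $\Delta_m^h$.
\end{notation}

\begin{defn}
An \emph{embedding} is an isometry $W\colon\Gamma\to\fock$. It is
\emph{adapted} if $\E_{nh}W=W\E^\Gamma_n$ for all $n\in\Z_+$. It is
\emph{local} if there are closed subspaces
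$\mathsf{L}_p\subseteq\fock_{[ph,(p+1)h[}$, each with the dimension of
$\mmul$, such that
\[
W\Gamma\subseteq\mathsf{L}_0\otimes\cdots\otimes\mathsf{L}_{n-1}
\otimes\fock_{[nh,\infty[}\qquad\forall\,n\geq1.
\]
Any embedding which is a tensor product of isometries, one for each
cell, is local. The \emph{standard embedding} $W^0_h:=D_h^*$ is local
and adapted.
\end{defn}

\begin{defn}
Let $\opsp$ be a closed subspace of $\B(\ini)$. A \emph{generator} is
a linear map $\phi\colon\opsp\to\B(\ini\otimes\mmul)$ such that
$\phi^x_y:=E^x\phi(\cdot)E_y$ takes values in $\opsp$ for all
$x,y\in\mmul$, and such that
\[
\|\phi\|_\mmul:=\begin{cases}
(\dim\mmul)\|\phi\|&\text{if }\dim\mul<\infty,\\
\|\phi\|_\cb&\text{otherwise}\end{cases}
\]
is finite. By \cite[Theorem~2.7]{Bel10}, there is a \emph{quantum
random walk} of maps
$\phi^{(r)}\colon\opsp\to\B(\ini\otimes\mmul^{\otimes r})$ such that
$\phi^{(0)}(a)=a$ and
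\begin{equation}\label{eqn:walk}
E^{x_1\otimes\cdots\otimes x_r}\phi^{(r)}(a)
E_{y_1\otimes\cdots\otimes y_r}
=\phi^{x_1}_{y_1}\circ\cdots\circ\phi^{x_r}_{y_r}(a),
\end{equation}
with $\|\phi^{(r)}\|\leq\|\phi\|_\mmul^r$ and
$\|\phi^{(r)}\|_\cb\leq\|\phi\|_\cb^r$. Given an embedding $W$, the
\emph{vacuum-embedded} and \emph{identity-embedded walks} are
\[
J^W_n(a):=W\bigl(\phi^{(n)}(a)\otimes\vp_{[n}\bigr)W^*
\qquad\text{and}\qquad
K^W_n(a):=W\bigl(\phi^{(n)}(a)\otimes I_{[n}\bigr)W^*.
\]
The \emph{scaled generator} $\zeta$ is given by
\[
\zeta(a):=\Xi_h\bigl(\phi(a)-a\otimes\vp\bigr)\Xi_h,
\qquad\text{where }\Xi_h:=h^{-1/2}\oplus I_\mul.
\]
\end{defn}

If $\phi^{(n)}$ is a $*$-homomorphism then so are $J^W_n$ and $K^W_n$.
If $W$ is adapted then $J^W_n(a)=\E_{nh}J^W_n(a)\E_{nh}$, which is
vacuum adaptedness. The following result combines Theorems~3.7, 3.9
and~4.3 and Proposition~5.3 of \cite{Bel10}.

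\begin{thm}[Belton]\label{thm:belton}
The vacuum cocycle $j$ with generator $\psi$ is determined by
\begin{multline}\label{eqn:chaos}
\langle u\otimes\evec{g},j_t(a)(v\otimes\evec{f})\rangle\\
=\sum_{r\geq0}\int_{\Delta_r\cap[0,t[^r}
\bigl\langle u\otimes\widehat{g}^{\otimes r}(\bt),\psi^{(r)}(a)
\bigl(v\otimes\widehat{f}^{\otimes r}(\bt)\bigr)\bigr\rangle\std\bt.
\end{multline}
If $t=nh$ and $W=D_h^*$ then the same formula holds for $J^W_n(a)$,
with $\psi$, $\Delta_r$ and $f$ on the right-hand side replaced by
$\zeta$, $\Delta_r^h$ and $Pf$.
\end{thm}

The \emph{identity-adapted cocycle} $k$ is defined by letting $k_t(a)$
act as $j_t(a)$ on $\ini\otimes\fock_{[0,t[}$ and as the identity on
$\fock_{[t,\infty[}$. It is the cocycle of Lindsay and Wills
\cite{LiW01} with generator $a\mapsto\psi(a)-a\otimes(I-\vp)$; see
\cite[Theorem~7.3]{Bel10}.

\begin{lem}\label{lem:lip}
Let $\zeta$ and $\psi$ be generators. If $\|\zeta\|_\mmul\leq M$ and
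$\|\psi\|_\mmul\leq M$ then
\[
\epsilon(a):=\sup_{r\geq0}\,(2M)^{-r}\|\zeta^{(r)}(a)-\psi^{(r)}(a)\|
\leq\|\zeta-\psi\|_\mmul\|a\|\qquad\forall\,a\in\opsp.
\]
The same holds for matrices $a$ over $\opsp$ if $\|\cdot\|_\mmul$ is
replaced throughout by $\|\cdot\|_\cb$.
\end{lem}
\begin{proof}
Suppose $d:=\dim\mmul<\infty$ and regard
$\zeta^{(r)}(a)-\psi^{(r)}(a)$ as a $d^r\times d^r$ matrix, using a
product basis. Telescoping in (\ref{eqn:walk}) bounds each entry by
$r(M/d)^{r-1}\|\zeta-\psi\|\,\|a\|$, so the matrix has norm at most
$rM^{r-1}\|\zeta-\psi\|_\mmul\|a\|$.

For the completely bounded case, $\zeta^{(r)}$ is a composition of $r$
matrix-space liftings of $\zeta$, and lifting is a linear operation
which does not increase the $\cb$ norm
\cite[Theorems~2.5 and~2.7]{Bel10}. Telescoping gives
$\|\zeta^{(r)}-\psi^{(r)}\|_\cb\leq rM^{r-1}\|\zeta-\psi\|_\cb$.
\end{proof}

\section{Two embeddings of toy Fock space}\label{sec:embed}

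In this section $m$ is fixed and constants are absolute. Functions on
$\Delta_m$ are extended by zero to $\R^m$. Let $\Pi$ be multiplication
by the indicator function of $\Delta_m\setminus\Delta_m^h$, and let
$P':=I-\Pi-P$, so that $\Pi$, $P$ and $P'$ are mutually orthogonal
projections.

\begin{lem}\label{lem:polar}
Suppose $X\in\B\bigl(L^2(\Delta_m)\bigr)$ satisfies $X+X^*=\Pi$. Then
$I-X$ is invertible, and $Z:=D_h(I-X)^{-1}$ has polar decomposition
$Z=W^*|Z|$, where $W\colon l^2(\Z_+^{m,\uparrow})\to L^2(\Delta_m)$ is
an isometry. Furthermore,
\[
\|WD_hF-F\|\leq\|P'F\|+2\|XF\|
\]
for every square-integrable $F$ with values in a Hilbert space.
\end{lem}
\begin{proof}
The real part of $I-X$ is $I-\Pi/2\geq I/2$, so $I-X$ is invertible.
Hence $Z$ is surjective and $W$ is an isometry. If $G:=(I-X)F$ then
$ZG=D_hF$ and
\[
\|G\|^2=\|F\|^2-\|\Pi F\|^2+\|XF\|^2=\|ZG\|^2+\|P'F\|^2+\|XF\|^2.
\]
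Thus $0\leq|Z|\leq I$, so $(I-|Z|)^2\leq I-Z^*Z$. Since
$WD_hF=WZG=|Z|G$,
\[
\|WD_hF-G\|^2\leq\|G\|^2-\|ZG\|^2=\|P'F\|^2+\|XF\|^2.
\]
Finally, $\|G-F\|=\|XF\|$.
\end{proof}

The choice $X=\Pi/2$ gives the standard embedding. Better choices will
be made by using differences at all dyadic scales.

\begin{defn}
For $1\leq i<m$, let $\Sigma_i$ consist of those $\bt\in\Delta_m$ for
which $i$ is the least index such that $t_i$ and $t_{i+1}$ share a
cell. These sets partition $\Delta_m\setminus\Delta_m^h$. For
$p,q\in\Z_+$, let $S_{p,q}F$ vanish on $\Delta_m^h$ and put
\[
(S_{p,q}F)(\bt):=F(t_1,\ldots,t_{i-1},t_i-ph,t_{i+1}+qh,t_{i+2},
\ldots,t_m)\qquad\text{if }\bt\in\Sigma_i.
\]
Note that $S_{0,0}=\Pi$. Define
\begin{align*}
\nabla^1_\ell&:=\frac1\ell\sum_{p=0}^{\ell-1}(S_{0,0}-S_{p,0})\\
\text{and}\quad\nabla^2_\ell&:=\frac1{\ell^2}\sum_{p,q=0}^{\ell-1}
(S_{0,0}-S_{p,0}-S_{0,q}+S_{p,q}).
\end{align*}
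\end{defn}

\begin{notation}
Let $c_{i,d}(G)$ be the $L^2$ norm of $G$ on the strip
$\{dh\leq t_{i+1}-t_i<(d+1)h\}$, and let
$\sigma_{i,\ell}(G):=\sum_{d=0}^{2\ell-1}c_{i,d}(G)$. The form of
Hardy's inequality in Appendix~\ref{apx:hardy} gives
\begin{equation}\label{eqn:hardy}
\sum_\ell\ell^{-1}\sigma_{i,\ell}(G)^2\leq14\|G\|^2.
\end{equation}
\end{notation}

\begin{lem}\label{lem:X}
For $\nu=1,2$, the series
\[
X_\nu:=\frac12\sum_\ell(\nabla^\nu_{2\ell}-\nabla^\nu_\ell)^*
(\nabla^\nu_{2\ell}+\nabla^\nu_\ell)
\]
converges in norm, $X_\nu+X_\nu^*=\Pi$ and
$\|X_\nu F\|^2\leq Cm\sum_\ell\ell^{-1}\|\nabla^\nu_\ell F\|^2$.
\end{lem}
\begin{proof}
Omit $\nu$ from the notation. The translation which defines $S_{p,q}$
takes $\Sigma_i$ into the strip with index $p+q$, so
$\|1_{\Sigma_i}S_{p,q}G\|\leq c_{i,p+q}(G)$. It follows that
$\|1_{\Sigma_i}(\nabla_\ell-\Pi)G\|\leq3\sigma_{i,\ell}(G)/\ell$ and,
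by (\ref{eqn:hardy}),
\begin{equation}\label{eqn:square}
\sum_\ell\ell\,\|(\nabla_\ell-\Pi)G\|^2\leq126\,m\|G\|^2.
\end{equation}
In particular, $\|\nabla_\ell-\Pi\|\leq(126\,m/\ell)^{1/2}$, so the
series converges. As $\nabla_1=0$,
\[
X+X^*=\sum_\ell(\nabla_{2\ell}^*\nabla_{2\ell}
-\nabla_\ell^*\nabla_\ell)=\Pi.
\]
By the Cauchy--Schwarz inequality,
\[
4|\langle G,XF\rangle|^2\leq
\sum_\ell\ell\,\|(\nabla_{2\ell}-\nabla_\ell)G\|^2\,
\sum_\ell\ell^{-1}\|(\nabla_{2\ell}+\nabla_\ell)F\|^2.
\]
The first sum is at most $Cm\|G\|^2$, by (\ref{eqn:square}), and the
second is at most $6\sum_\ell\ell^{-1}\|\nabla_\ell F\|^2$.
\end{proof}

Even when $\xi$ is smooth, the components of $j_t(a)\xi$ have a jump
where a coordinate passes through $t$. The next definition allows for
this.

\begin{defn}
Let $F$ map $\Delta_m$ to a Hilbert space. For
$A\subseteq\{1,\ldots,m\}$, let $F^A$ be the supremum of $\|F(\bt)\|$
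over the variables $(t_i)_{i\in A}$, regarded as a function of the
remaining variables. Put
\[
[F]_d:=\max_{0\leq|A|\leq d}\|F^A\|\qquad(d=1,2).
\]
Let $\Delta_{m,b}(t)$ be the set of points in $\Delta_m$ having
exactly $b$ coordinates less than $t$. The function $F$ is
\emph{$t$-regular} if it agrees on each of these sets with a
continuously differentiable function on $\R_+^m$, and
\[
\tn{F}:=[F]_2+\max_i\|\partial_iF\|<\infty.
\]
The derivatives are taken on each set separately and extended by zero.
A $0$-regular function is called \emph{regular}. Finally, put
\[
\|F\|_{h,0}:=h\tn{F}+h^{1/2}[F]_1,\qquad
\|F\|_{h,1}:=h\Lambda_h\tn{F},\qquad
\|F\|_{h,2}:=h\tn{F}.
\]
\end{defn}

\begin{lem}\label{lem:diff}
If $F$ is $t$-regular and $\nu=1$ or $2$ then
\[
\sum_\ell\ell^{-1}\|\nabla^\nu_\ell F\|^2\leq Cm\|F\|_{h,\nu}^2.
\]
\end{lem}
\begin{proof}
It suffices to bound the contribution from each $\Sigma_i$ by
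$C\|F\|_{h,\nu}^2$. Write $(x,y)$ for $(t_i,t_{i+1})$, suppress the
other variables and let $B:=\{t_{i-1},t,t_{i+2}\}$, where $t_0:=0$ and
$t_{m+1}$ is omitted. Call a point of $\Sigma_i$ \emph{left free} if
$[x-\ell h,x]$ does not meet $B$, and \emph{right free} if
$[y,y+\ell h]$ does not meet $B$.

At a left-free point, and for each $y'\geq y$, the segment
$[x-\ell h,x]\times\{y'\}$ lies either in a single set
$\Delta_{m,b}(t)$ or outside $\Delta_m$. Hence
\[
\|F(x,y+qh)-F(x-ph,y+qh)\|
\leq\int_0^{\ell h}\|\partial_iF(x-s,y+qh)\|\std s
\]
whenever $0\leq p,q<\ell$. If $dh\leq s<(d+1)h$ then translation by
$(-s,qh)$ takes $\Sigma_i$ into the strips with indices $d+q$ and
$d+q+1$. By Minkowski's inequality, the right-hand side therefore has
$L^2$ norm at most $2h\sigma_{i,\ell}(\partial_iF)$ on $\Sigma_i$.
Thus $\nabla^\nu_\ell F$ has norm at most
$4h\sigma_{i,\ell}(\partial_iF)$ on the set of left-free points. In
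the same way, $\nabla^2_\ell F$ has norm at most
$4h\sigma_{i,\ell}(\partial_{i+1}F)$ on the set of right-free points.
By (\ref{eqn:hardy}), these sets contribute at most $Ch^2\tn{F}^2$ to
the sum.

Suppose $\nu=2$. If a point is neither left nor right free then there
exist $u,v\in B$ such that $u\leq x<y\leq v$ and $v-u\leq3\ell h$.
With the other variables fixed, there are at most three pairs $u<v$ in
$B$. The points $(x,y)$ corresponding to such a pair have area at most
$h(v-u)$, because $y-x<h$, and
\[
h(v-u)\sum_{\ell\geq(v-u)/3h}\ell^{-1}\leq6h^2.
\]
As $\|(\nabla^2_\ell F)(\bt)\|\leq4F^{\{i,i+1\}}$, integration over
the other variables shows that these points contribute at most
$Ch^2[F]_2^2$.

Suppose $\nu=1$. With the other variables fixed, the points which are
not left free have area at most $3\ell h^2$. They contribute at most
$Ch^2[F]_2^2$ for each $\ell$, and there are at most $2\Lambda_h^2$
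values $\ell\leq1/h$. For the remaining values, note that
$\|(\nabla^1_\ell F)(\bt)\|\leq2F^{\{i\}}$ on $\Sigma_i$, so
$\|1_{\Sigma_i}\nabla^1_\ell F\|^2\leq4h[F]_1^2$, and that
$\sum_{\ell>1/h}\ell^{-1}\leq2h$.
\end{proof}

\begin{defn}
For $\nu=1,2$, the embedding $W^\nu_h$ is the direct sum over $m$ of
the isometries given by Lemma~\ref{lem:polar} with $X=X_\nu$, each
tensored with $I_{\mul^{\otimes m}}$. (If $m\leq1$ then $X_\nu=0$ and
the isometry is $D_h^*$.)
\end{defn}

\begin{thm}\label{thm:embed}
The embedding $W^1_h$ is adapted. If $t\in h\Z_+$ and $F$ is a
$t$-regular function on $\Delta_m$ then
\[
\|W^\nu_hD_hF-F\|\leq Cm\|F\|_{h,\nu}\qquad(\nu=0,1,2).
\]
\end{thm}
\begin{proof}
The operators $S_{p,0}$ do not move $t_m$, so they and their adjoints
commute with $\E_{nh}$, and hence so does $X_1$. Since
$D_h\E_{nh}=\E^\Gamma_nD_h$, the operator $Z$ intertwines these two
projections, and therefore so does its polar part.

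As $t\in h\Z_+$, each cube of $\Delta_m^h$ lies in a single set
$\Delta_{m,b}(t)$. Poincar\'e's inequality on cubes gives
$\|P'F\|^2\leq h^2\sum_i\|\partial_iF\|^2\leq mh^2\tn{F}^2$. For
$\nu=1,2$ the claim now follows from Lemmas~\ref{lem:polar},
\ref{lem:X} and~\ref{lem:diff}. For $\nu=0$ it follows because
$I-P=P'+\Pi$ and
$\|\Pi F\|^2\leq\sum_ih\|F^{\{i\}}\|^2\leq mh[F]_1^2$.
\end{proof}

\section{Integral kernels}\label{sec:kernels}

\begin{defn}
A \emph{word} is a quadruple $w=(r,b,\alpha,\gamma)$, where
$0\leq b\leq r$ are integers and $\alpha$, $\gamma$ are subsets of
$\{1,\ldots,r\}$, both containing $\{b+1,\ldots,r\}$. Let
$t\in[0,T]$. For $\beta=\alpha$ or $\gamma$, define
\[
\pi_\beta\colon L^2(\Delta_{|\beta|})\to L^2(\Delta_r);\quad
(\pi_\beta F)(\bt):=1_{\Delta_{r,b}(t)}(\bt)F(\bt_\beta),
\]
where $\bt_\beta:=(t_i)_{i\in\beta}$. The adjoint $\pi_\beta^*$
restricts to $\Delta_{r,b}(t)$ and integrates out the variables with
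indices outside $\beta$, all of which lie in $[0,t[$. Put
\[
Q_w(t):=\pi_\gamma^*\pi_\alpha\qquad\text{and}\qquad
c_w:=\frac{(4T)^r}{\sqrt{(r-|\alpha|)!}}.
\]
If $t\in h\Z_+$ and $\nu\in\{0,1,2\}$, put
$Q^\nu_w(t):=U\pi_\gamma^*P\pi_\alpha U^*$, where $U:=W^\nu_hD_h$.
\end{defn}

\begin{lem}\label{lem:word}
The operators $Q_w(t)$ and $Q^\nu_w(t)$ have norm at most $c_w$. If
$F$ is a regular function on $\Delta_{|\alpha|}$ then the following
hold, with an absolute constant $C$.
\begin{enumerate}
\item[(i)] If $t\in h\Z_+$ then
$\|Q^\nu_w(t)F-Q_w(t)F\|\leq Cc_w\|F\|_{h,\nu}$.
\item[(ii)] If $t\leq t'\leq\min\{t+h,T\}$ then
\begin{align*}
\|Q_w(t')F-Q_w(t)F\|&\leq Cc_wh^{1/2}[F]_1\\
\text{and}\quad
\bigl\|\E_t\bigl(Q_w(t')F-Q_w(t)F\bigr)\bigr\|&\leq Cc_wh[F]_1.
\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
Let $q:=r-|\alpha|$. The $q$ variables outside $\alpha$ are ordered
and lie in $[0,T]$, so $\|\pi_\alpha\|^2\leq T^q/q!$. Likewise
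$\|\pi_\gamma\|^2\leq T^r$, so both operators have norm at most
$T^r/\sqrt{q!}$.

Let $G:=\pi_\alpha F$, which is $t$-regular, and let $\mathsf{n}$
denote either $[\,\cdot\,]_1$ or $\tn{\cdot}$. If $|A|\leq2$ then
$G^A$ is bounded by a function $F^{A'}$ with $|A'|\leq|A|$, multiplied
by the indicator function of an ordered subset of $[0,T]^{q'}$, where
$q-2\leq q'\leq q$. This subset has volume at most
$T^{q'}/q'!\leq(q+1)^2T^q/q!$. Each derivative of $G$ is zero or is
the image under $\pi_\alpha$ of a derivative of $F$. Hence
\begin{equation}\label{eqn:in}
\mathsf{n}(G)\leq(r+1)T^{r/2}\,\mathsf{n}(F)/\sqrt{q!}.
\end{equation}

Next let $H$ be $t$-regular and vanish outside $\Delta_{r,b}(t)$, let
$i\leq b$ and put $H':=\int H\std t_i$. The lower limit is $t_{i-1}$,
or $0$ if $i=1$, and the upper limit is $t_{i+1}$, or $t$ if $i=b$.
Thus $H'$ vanishes outside $\Delta_{r-1,b-1}(t)$ and agrees there with
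a continuously differentiable function. Each differentiation produces
at most one boundary term, so
\[
[H']_d\leq T^{1/2}[H]_d\qquad\text{and}\qquad
\|\partial_jH'\|\leq T^{1/2}\|\partial_jH\|+\|H^{\{i\}}\|
\quad(j\neq i).
\]
Therefore $\mathsf{n}(H')\leq2T^{1/2}\mathsf{n}(H)$. Integrating out
one variable at a time shows that $Q_w(t)F$ is $t$-regular, with
\begin{equation}\label{eqn:out}
\|Q_w(t)F\|_{h,\nu}\leq(r+1)(2T)^r\|F\|_{h,\nu}/\sqrt{q!}.
\end{equation}

For (i), write $Q:=Q_w(t)$ and $Q':=\pi_\gamma^*P\pi_\alpha$. As
$t\in h\Z_+$, the set $\Delta_{r,b}(t)\cap\Delta_r^h$ is a union of
cubes, so $P\pi_\beta=(I-\Pi)\pi_\beta P$. Consequently $Q'P=Q'$ and
\[
(PQ-Q')F=P\pi_\gamma^*\Pi G.
\]
The projection $P$ discards all points $\bt_\gamma$ outside
$\Delta^h_{|\gamma|}$. If $\bt_\gamma\in\Delta^h_{|\gamma|}$ but
$\bt\notin\Delta_r^h$ then some $t_i$ with $i\notin\gamma$ shares a
cell with a neighbouring coordinate. Given the other variables, this
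confines $t_i$ to a set of length at most $2h$. Integrating first over
$t_i$, and then over the other variables outside $\gamma$, gives
\begin{equation}\label{eqn:consistent}
\|(PQ-Q')F\|\leq2rhT^{r/2}[G]_1.
\end{equation}
Since $U^*U=P$ and $UP=U$,
\[
UQ'U^*-Q=UQ'U^*(I-U)+U(Q'-PQ)+(U-I)Q.
\]
Apply this identity to $F$. The first term is estimated by
Theorem~\ref{thm:embed}, the second by (\ref{eqn:consistent}) and
(\ref{eqn:in}), and the third by Theorem~\ref{thm:embed} and
(\ref{eqn:out}). Each has norm at most
$C(r+1)^2(2T)^r\|F\|_{h,\nu}/\sqrt{q!}$, which proves (i).

For (ii), define $G'$ in the same way as $G$, with $t'$ in place of
$t$. Then $Q_w(t')F-Q_w(t)F$ is the integral of $G'-G$ over the
variables outside $\gamma$, and $G'-G$ vanishes unless some $t_i$ lies
in $[t,t'[$. This gives the bound $rh^{1/2}T^{r/2}([G]_1+[G']_1)$.
After $\E_t$ is applied, only indices $i\notin\gamma$ contribute, and
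integrating first over $t_i$ replaces $h^{1/2}$ with $h$. Both claims
now follow from (\ref{eqn:in}).
\end{proof}

\begin{notation}
The space $\mmul^{\otimes r}$ is the direct sum of copies of
$\mul^{\otimes|\alpha|}$, indexed by the set
$\alpha\subseteq\{1,\ldots,r\}$ of factors in which $\mul$ is chosen.
If $Y=(Y_b)_{b\geq0}$, where $Y_b\in\B(\ini\otimes\mmul^{\otimes b})$,
let $Y_w$ be the block of $Y_b\otimes I_{\mmul^{\otimes(r-b)}}$ in row
$\gamma$ and column $\alpha$.

Put $\kappa:=64MT$. There are at most $(r+1)4^r\leq8^r$ words with a
given value of $r$. Hence, if $\|Y_b\|\leq y(2M)^b$ for all $b$, and
$x_m\geq0$ for all $m$, then
\begin{equation}\label{eqn:sum}
\sum_w\|Y_w\|\,c_w\,x_{|\alpha|}
\leq y\sum_{q\geq0}\frac{\kappa^q}{\sqrt{q!}}
\sum_{m\geq0}\kappa^mx_m.
\end{equation}
Let $\mathcal{D}$ be the Banach space of vectors
$\xi\in\ini\otimes\fock$ such that
$\|\xi\|_\kappa:=\sum_m\kappa^m\|\xi_m\|$ is finite.
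\end{notation}

\begin{prop}\label{prp:kernel}
Suppose $\|\zeta\|_\mmul\leq M$ and $\|\psi\|_\mmul\leq M$, let
$t\leq T$ and $nh\leq T$, and put $Y_b:=\psi^{(b)}(a)$ and
$Y'_b:=\zeta^{(b)}(a)$. Then $j_t(a)$ and $k_t(a)$ extend uniquely to
bounded operators from $\mathcal{D}$ to $\ini\otimes\fock$. If
$W=W^\nu_h$ and $\xi\in\mathcal{D}$ then
\[
k_t(a)\xi=\sum_w\bigl(Y_w\otimes Q_w(t)\bigr)\xi_{|\alpha|}
\qquad\text{and}\qquad
K^W_n(a)\xi=\sum_w\bigl(Y'_w\otimes Q^\nu_w(nh)\bigr)\xi_{|\alpha|}.
\]
The same formulae hold for $j_t(a)$ and $J^W_n(a)$, with the sums
restricted to words having $b=r$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:word} and (\ref{eqn:sum}), the series define bounded
operators on $\mathcal{D}$. The vectors $v\otimes\evec{f}$ are total
in $\mathcal{D}$, because $z\mapsto v\otimes\evec{zf}$ is entire in
its norm and has Taylor coefficients $v\otimes f^{\otimes m}$. It
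therefore suffices to compare exponential matrix elements.

Now $\widehat{f}^{\otimes r}(\bt)
=\bigoplus_\alpha\evec{f}_{|\alpha|}(\bt_\alpha)$, so the formula for
$j_t(a)$ is (\ref{eqn:chaos}). Also
$P(\widehat{f}^{\otimes r})=1_{\Delta_r^h}\widehat{Pf}^{\otimes r}$,
so Theorem~\ref{thm:belton} gives the formula for $J^W_n(a)$ when
$\nu=0$. Passing from $j$ to $k$ multiplies the matrix element by
\[
\exp\int_t^\infty\langle g(s),f(s)\rangle\std s
=\sum_{q\geq0}\int_{\Delta_q\cap[t,\infty[^q}
\langle g^{\otimes q}(\bt),f^{\otimes q}(\bt)\rangle\std\bt.
\]
Passing from $J$ to $K$ multiplies it by
$\prod_{p\geq n}\bigl(1+\int_{ph}^{(p+1)h}\langle g,Pf\rangle\bigr)$,
which is the same sum with $nh$, $\Delta_q^h$ and $Pf$ in place of
$t$, $\Delta_q$ and $f$. In each case the $q$th term yields the words
with $r-b=q$. Finally, the walks embedded by $W^\nu_h$ are obtained
from those embedded by $W^0_h$ on applying $U(\cdot)U^*$.
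\end{proof}

\section{Rates of convergence}\label{sec:rates}

\begin{notation}\label{not:error}
Let $\phi$ and $\psi$ be generators, let $\zeta$ be the scaled
generator of $\phi$, and suppose $\|\zeta\|_\mmul\leq M$ and
$\|\psi\|_\mmul\leq M$. Fix $\nu\in\{0,1,2\}$ and let $W=W^\nu_h$. In
this section $R(a)$ denotes any one of the following differences.
\begin{enumerate}
\item[(a)] $J^W_n(a)-j_{nh}(a)$ or $K^W_n(a)-k_{nh}(a)$, where
$nh\leq T$.
\item[(b)] $\E_tJ^W_n(a)-j_t(a)$, where $0\leq(n-1)h<t\leq nh\leq T$.
\item[(c)] If $\nu=0$, also $J^W_n(a)-j_t(a)$ or $K^W_n(a)-k_t(a)$,
where $t\leq T$ and $n=\lfloor t/h\rfloor$.
\end{enumerate}
In (b) the walk is interpolated between its steps by the projections
$\E_t$. In (c) it is held constant between them, as in \cite{Bel10}.
\end{notation}

\begin{prop}\label{prp:master}
There is a constant $C$, depending only on $M$ and $T$, such that
\[
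\|R(a)\xi\|\leq C\epsilon(a)\|\xi'\|_\kappa
+C\|a\|\Bigl(\|\xi-\xi'\|_\kappa
+\sum_{m\geq0}\kappa^m\|\xi'_m\|_{h,\nu}\Bigr)
\]
whenever $\xi,\xi'\in\mathcal{D}$ and each component of $\xi'$ is
regular.
\end{prop}
\begin{proof}
Proposition~\ref{prp:kernel}, Lemma~\ref{lem:word} and (\ref{eqn:sum})
give $\|R(a)(\xi-\xi')\|\leq C\|a\|\,\|\xi-\xi'\|_\kappa$. In case~(a),
$R(a)\xi'$ is a sum over words of
\[
\bigl((Y'_w-Y_w)\otimes Q^\nu_w\bigr)\xi'_{|\alpha|}
+\bigl(Y_w\otimes(Q^\nu_w-Q_w)\bigr)\xi'_{|\alpha|}.
\]
As $\|Y'_b-Y_b\|\leq\epsilon(a)(2M)^b$ and $\|Y_b\|\leq\|a\|M^b$, the
claim follows from Lemma~\ref{lem:word}(i) and (\ref{eqn:sum}). In
case~(b) there is the additional term
$\E_t\bigl(j_{nh}(a)-j_t(a)\bigr)\xi'$, since $\E_tj_t(a)=j_t(a)$. In
case~(c) there is the additional term
$\bigl(j_{nh}(a)-j_t(a)\bigr)\xi'$, or its analogue for $k$. These are
controlled by Lemma~\ref{lem:word}(ii), because
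$h[F]_1\leq\|F\|_{h,\nu}$ and $h^{1/2}[F]_1\leq\|F\|_{h,0}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $R$ be as in Notation~\ref{not:error}, let $f\in L^2(\R_+;\mul)$
and put
\[
\eta:=h+\sup_{0\leq s\leq h}\|f(\cdot+s)-f\|,\qquad
\rho_0:=\eta^{1/2},\quad\rho_1:=\Lambda_h\eta,\quad\rho_2:=\eta.
\]
There is a constant $C$, depending only on $M$, $T$ and an upper bound
for $\|f\|$, such that
\[
\|R(a)E_{\evec{f}}\|\leq C\bigl(\epsilon(a)+\rho_\nu\|a\|\bigr)
\leq C\bigl(\|\zeta-\psi\|_\mmul+\rho_\nu\bigr)\|a\|
\qquad\forall\,a\in\opsp.
\]
If instead $M$ bounds $\|\zeta\|_\cb$ and $\|\psi\|_\cb$ then
\[
\|R(\cdot)E_{\evec{f}}\|_\cb
\leq C\bigl(\|\zeta-\psi\|_\cb+\rho_\nu\bigr).
\]
\end{thm}
\begin{proof}
Let $g(x):=h^{-2}\int_0^h\int_0^hf(x+s+s')\std s\std s'$. This
function is continuously differentiable, and
\[
\|g\|\leq\|f\|,\qquad\|f-g\|\leq2\eta,\qquad\|g'\|\leq\eta/h,\qquad
\|g\|_\infty^2\leq2\|g\|\,\|g'\|\leq2\|f\|\eta/h.
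\]
Let $u\in\ini$ be a unit vector, $\xi:=u\otimes\evec{f}$ and
$\xi':=u\otimes\evec{g}$. If $m\geq1$ and $|A|=d$ then
\[
\|\xi_m-\xi'_m\|\leq\frac{2m\eta\|f\|^{m-1}}{\sqrt{m!}},\quad
\|\partial_i\xi'_m\|\leq\frac{\|g'\|\,\|f\|^{m-1}}{\sqrt{(m-1)!}},\quad
\|(\xi'_m)^A\|\leq\frac{\|g\|_\infty^d\|f\|^{m-d}}{\sqrt{(m-d)!}}.
\]
Since $\eta/h\geq1$, it follows that $\|\xi'\|_\kappa\leq C$,
$\|\xi-\xi'\|_\kappa\leq C\eta$,
\[
\sum_m\kappa^m[\xi'_m]_1\leq C(\eta/h)^{1/2}
\qquad\text{and}\qquad\sum_m\kappa^m\tn{\xi'_m}\leq C\eta/h.
\]
As $\eta\leq1+2\|f\|$, Proposition~\ref{prp:master} and
Lemma~\ref{lem:lip} give the first claim.

The estimates involve $a$ only through the bounds on $Y_b$, $Y'_b$ and
$Y'_b-Y_b$, and their constants do not depend on $\ini$ or $\mul$.
Under the $\cb$ hypothesis these bounds hold for all matrices over
$\opsp$, which gives the second claim.
\end{proof}

\begin{rem}
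If $f$ is absolutely continuous with square-integrable derivative then
$\eta\leq(1+\|f'\|)h$, and the rates stated in the Introduction
follow. For every $f$ it holds that $\eta\to0$ as $h\to0$. Under the
hypotheses of \cite[Theorem~5.7]{Bel10}, the scaled generators
$\zeta_n$ are bounded in $\mmul$ norm and
$\zeta_n^{(r)}(a)\to\psi^{(r)}(a)$ for each $r$; see the proof of that
theorem and \cite[Lemma~2.12]{Bel10}. Hence $\epsilon(a)\to0$, so
case~(c) contains Theorems~5.7 and~7.6 of \cite{Bel10}.
\end{rem}

The next result is uniform over vectors which need not be exponential
and may be entangled with the initial space.

\begin{notation}
Let $H$ be the differential second quantisation of $-\mathrm{d}^2/
\mathrm{d}t^2$ on $L^2(\R_+;\mul)$, with the Neumann boundary
condition. For $d=1,2$ and $s>0$, put
\[
\rho_{d,s}:=\begin{cases}h^s&\text{if }s<d/2,\\
h^{d/2}\Lambda_h&\text{if }s=d/2,\\
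h^{d/2}&\text{if }s>d/2.\end{cases}
\]
\end{notation}

\begin{thm}\label{thm:sobolev}
Let $s>0$, and let $\rho$ equal $\rho_{1,s}$, $\Lambda_h\rho_{2,s}$ or
$\rho_{2,s}$ according as $\nu=0$, $1$ or $2$. There is a constant
$C$, depending only on $M$, $T$ and $s$, such that
\[
\|R(a)(2\kappa)^{-N}(I+H)^{-s/2}\|
\leq C\bigl(\epsilon(a)+\rho\|a\|\bigr)
\leq C\bigl(\|\zeta-\psi\|_\mmul+\rho\bigr)\|a\|.
\]
The completely bounded version holds as in Theorem~\ref{thm:main}.
\end{thm}
\begin{proof}
Let $\xi$ be the image of a unit vector under
$(2\kappa)^{-N}(I+H)^{-s/2}$, so that
$x_m:=\|(I+H)^{s/2}\xi_m\|\leq(2\kappa)^{-m}$. If
$\xi':=1_{[0,h^{-2}]}(H)\xi$ then
\[
\|\xi_m-\xi'_m\|\leq h^sx_m\qquad\text{and}\qquad
h\|\partial_i\xi'_m\|\leq h\|H^{1/2}\xi'_m\|\leq h^{\min\{s,1\}}x_m.
\]

Let $F$ be the extension of $\xi'_m$ to $\R_+^m$ which is invariant
under simultaneous permutation of the variables and the copies of
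$\mul$. Then $\|F\|^2=m!\,\|\xi'_m\|^2$. After the cosine transform,
$H$ acts as multiplication by $|y|^2$, so the transform of $F$ is
supported in $[0,1/h]^m$ and $F$ is smooth. Let $|A|=d\in\{1,2\}$ and
let $\widetilde{F}$ be the cosine transform of $F$ in the variables
indexed by $A$. With the other variables fixed, the inversion formula
and the Cauchy--Schwarz inequality give
\[
\sup_{\bt_A}\|F(\bt)\|^2\leq v_d\int_{\R_+^d}(1+|y|^2)^s
\|\widetilde{F}(y)\|^2\std y,\qquad\text{where }
v_d:=\int_{[0,1/h]^d}\frac{\mathrm{d}y}{(1+|y|^2)^s}.
\]
The left-hand side is symmetric in the other variables, so integration
over $\Delta_{m-d}$ yields
\[
\|(\xi'_m)^A\|^2\leq\frac{m!}{(m-d)!}\,v_d\,x_m^2\leq m^dv_d\,x_m^2.
\]
Now $1\leq2^sv_1\leq4^sv_2$, $h^dv_d\leq C\rho_{d,s}^2$ and
$\rho_{2,s}\leq C\rho_{1,s}$. Hence
$\|\xi'_m\|_{h,\nu}\leq C(m+1)\rho x_m$, and
Proposition~\ref{prp:master} completes the proof.
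\end{proof}

\begin{rem}
Some exponential weight in $N$ is needed for this class of generators:
if $\opsp=\C$ and $\psi(1)=0\oplus zI_\mul$ then $j_t(1)=z^N\E_t$.
\end{rem}

\section{Lower bounds}\label{sec:lower}

\begin{exmp}\label{exp:dephase}
Let $\opsp=\B(\C^2)$, with matrix units $e_{\mu\mu'}$, and let
$\mul=\C$. Put
\[
\delta(a):=\I[e_{11},a]\qquad\text{and}\qquad
\psi(a):=\begin{bmatrix}\frac12\delta^2(a)&\delta(a)\\
\delta(a)&a\end{bmatrix}.
\]
The cocycle is $*$-homomorphic \cite[Example~6.2]{Bel10}; it describes
a qubit whose phase performs Brownian motion. If $a_1:=e_{12}$,
$a_0:=e_{11}$ and $a_{-1}:=e_{21}$ then
$\delta(a_\lambda)=\I\lambda a_\lambda$, and (\ref{eqn:chaos}) gives
\[
j_t(a_\lambda)E_\Omega=a_\lambda\otimes|x^\lambda_t\rangle,
\qquad\text{where }
x^\lambda_t:=\e^{-\lambda^2t/2}\evec{\I\lambda1_{[0,t[}}
\]
is a unit vector.
\end{exmp}

\begin{thm}\label{thm:lower}
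Let $j$ be as in Example~\ref{exp:dephase}. There exist $c>0$ and
$h_0>0$ such that, for all $h\leq h_0$, every generator $\phi$ and
every embedding $W$,
\[
\theta:=\max_{nh\leq1}\|(J^W_n-j_{nh})(\cdot)E_\Omega\|\geq
\begin{cases}
ch&\text{in all cases},\\
ch\Lambda_h&\text{if $W$ is adapted},\\
ch^{1/2}&\text{if $W$ is local}.
\end{cases}
\]
\end{thm}
\begin{proof}
Below, $\lambda$ runs over $\{-1,0,1\}$. The Vandermonde matrix
$(\lambda^m)_{0\leq m\leq2}$ is invertible, so there exists $c_1>0$
such that
\[
\Bigl\|\sum_\lambda z_\lambda x^\lambda_h\Bigr\|^2
\geq\sum_{m=0}^2\frac{h^m}{m!}
\Bigl|\sum_\lambda z_\lambda\e^{-\lambda^2h/2}\lambda^m\Bigr|^2
\geq c_1h^2\sum_\lambda|z_\lambda|^2.
\]
If $\mathsf{L}$ is a two-dimensional subspace then some non-trivial
combination of the $x^\lambda_h$ is orthogonal to it. The
Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eqn:dist}
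\sum_\lambda\operatorname{dist}(x^\lambda_h,\mathsf{L})^2\geq c_1h^2.
\end{equation}
The matrix entries of $J^W_1(a_\lambda)E_\Omega$ lie in the
two-dimensional space $W\E^\Gamma_1\Gamma$, so $3\theta^2\geq c_1h^2$.
This is the first claim.

Suppose $W$ is local and let $n:=\lfloor1/h\rfloor$. The vector
$x^\lambda_{nh}$ is a tensor product of $n$ translates of
$x^\lambda_h$; let $d_{\lambda,p}$ be the distance of the $p$th factor
from $\mathsf{L}_p$. By (\ref{eqn:dist}),
$\sum_pd_{\lambda,p}^2\geq c_1nh^2/3$ for some $\lambda$, and then
\[
\theta^2\geq\operatorname{dist}(x^\lambda_{nh},W\Gamma)^2
\geq1-\prod_{p=0}^{n-1}(1-d_{\lambda,p}^2)
\geq1-\e^{-c_1nh^2/3}.
\]
This gives the third claim.

Now suppose $W$ is adapted. After multiplication by a phase, $W$ takes
the vacuum of $\Gamma$ to $\Omega$. It may be assumed that
$\theta\leq h\Lambda_h$, and $h=O(\theta)$ by the first claim. The
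first step is to show that the walk must be close to a specific one.

Put $A:=\phi^\omega_\omega$ and $B:=\phi^{\omega'}_\omega$, where
$\omega':=(0,1)$, and use the matrix units to regard $A$, $B$ and
$\delta$ as $4\times4$ matrices. The maps $J^W_n(\cdot)E_\Omega$ and
$j_{nh}(\cdot)E_\Omega$ then become $4\times4$ matrices of vectors,
whose entries differ by at most $\theta$. Compare the vacuum
components of the entries, and then the inner products between pairs
of entries. By (\ref{eqn:walk}), this gives
\begin{align*}
A^n&=\exp\bigl(\tfrac12nh\delta^2\bigr)+O(\theta)\\
\text{and}\quad
(\overline{A}\otimes A+\overline{B}\otimes B)^n
&=\exp\bigl(\tfrac12nh(\overline{\delta}\otimes I+I\otimes\delta)^2
\bigr)+O(\theta),
\end{align*}
uniformly for $nh\leq1$, where the bar denotes entrywise conjugation.

If $L$ is a fixed matrix and $S^n=\e^{nhL}+O(\theta)$ for all
$nh\leq1$ then $(S-I)/h=L+O(\theta)$. To see this, let
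$V:=\int_0^{nh}\e^{sL}\std s$, and note that
\[
h\sum_{p=0}^{n-1}S^p=V+O(\theta)\qquad\text{and}\qquad
(S-I)\sum_{p=0}^{n-1}S^p=S^n-I=LV+O(\theta);
\]
moreover, $V^{-1}$ is uniformly bounded if $n=\lfloor t_0/h\rfloor$
for a small fixed $t_0>0$. Two applications of this fact give
\[
(A-I)/h=\tfrac12\delta^2+O(\theta)\qquad\text{and}\qquad
h^{-1}\overline{B}\otimes B=\overline{\delta}\otimes\delta+O(\theta).
\]
As $\delta$ has an entry of modulus one, it follows that
$h^{-1/2}B=z\delta+O(\theta)$ for some $z$ with $|z|=1$.

The operator $\phi^{(n)}(a)E_{\omega^{\otimes n}}$ depends only on $A$
and $B$, so the second column of $\phi$ may be replaced by zero. By
Lemma~\ref{lem:lip}, Proposition~\ref{prp:kernel} with $\nu=0$ and
(\ref{eqn:sum}), this operator changes by $O(\theta)\|a\|$ if $A$ and
$B$ are then replaced by $I+\frac12h\delta^2$ and $zh^{1/2}\delta$.
Taking $n:=\lfloor1/h\rfloor$, it follows that $\|x-Wy\|\leq C\theta$,
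where
\[
x:=x^1_{nh}+x^{-1}_{nh}\qquad\text{and}\qquad
y:=(1-\tfrac12h,\I zh^{1/2})^{\otimes n}
+(1-\tfrac12h,-\I zh^{1/2})^{\otimes n}.
\]

It remains to bound $\|x-Wy\|$ from below. For $1\leq p<n$, put
\[
u_p:=\|(\E_{(p+1)h}-\E_{ph})x\|\qquad\text{and}\qquad
w_p:=\|(\E^\Gamma_{p+1}-\E^\Gamma_p)y\|.
\]
Adaptedness implies that $\|x-Wy\|^2\geq\sum_p(u_p-w_p)^2$. Only even
numbers of quanta occur in $x$ and $y$. Hence, with
$\tau:=h(1-\frac12h)^{-2}$ and an absolute constant $C_0\geq1$,
\begin{align*}
u_p^2&=4\e^{-nh}\bigl(\cosh((p+1)h)-\cosh(ph)\bigr)
\geq4\e^{-nh}\Bigl(1+\frac1{2p}\Bigr)h\sinh(ph)\\
\text{and}\quad
w_p^2&=4(1-\tfrac12h)^{2n}\tau\sum_{m\text{ odd}}\binom{p}{m}\tau^m
\leq4\e^{-nh}\tau\sinh(p\tau)\\
&\leq4\e^{-nh}(1+C_0h)h\sinh(ph).
\end{align*}
If $p\leq1/(6C_0h)$ then $w_p^2/u_p^2\leq1-1/(6p)$, so
$u_p-w_p\geq u_p/(12p)$. Since $u_p^2\geq ph^2$,
\[
C^2\theta^2\geq\frac{h^2}{144}\sum_{1\leq p\leq1/(6C_0h)}\frac1p,
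\]
and the second claim follows.
\end{proof}

\begin{rem}
The walk with $\zeta=\psi$ attains all three orders, by
Theorem~\ref{thm:main}. In particular, $W^2_h$ cannot be replaced by
an adapted embedding. For this walk, and any embedding which preserves
the vacuum, $\|J^W_n(a_1)E_\Omega\|=(1+h^2/4)^{n/2}$, so an error of
order $h$ is also present at times close to~$1$.
\end{rem}

The rate obtained with $W^2_h$ in Theorem~\ref{thm:sobolev} is
likewise optimal, including the logarithm at $s=1$.

\begin{prop}
Let $\opsp=\B(\C^3)$ and $\mul=\C$, let $S$ be the nilpotent
$3\times3$ Jordan block, and let $\zeta(a)=\psi(a)=Sa\otimes(I-\vp)$.
For all $s>0$ and $\kappa'\geq1$ there exists $c>0$ such that
\[
\max_{nh\leq1}\bigl\|\bigl(J^W_n(I)-j_{nh}(I)\bigr)
(\kappa')^{-N}(I+H)^{-s/2}\bigr\|\geq c\rho_{2,s}
\]
for all $h\leq\frac12$ and every embedding $W$.
\end{prop}
\begin{proof}
By (\ref{eqn:chaos}) and (\ref{eqn:walk}),
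\[
j_{nh}(I)=\sum_{m=0}^2S^m\otimes1_{\{m\}}(N)\E_{nh}
\qquad\text{and}\qquad J^W_n(I)=\sum_{m=0}^2S^m\otimes P_{m,n},
\]
where $P_{m,n}$ is a projection of rank $\binom{n}{m}$. Each operator
$P_{m,n}-1_{\{m\}}(N)\E_{nh}$ is thus a matrix entry of the
difference.

If $s<1$, take $m=1$ and $n=\lfloor1/h\rfloor$. The span of the
functions $1_{[0,nh]}(t)\sin(\pi pt/nh)$, where $1\leq p\leq n+1$,
contains a unit vector $\xi$ such that $P_{1,n}\xi=0$. Then
$\|\E_{nh}\xi\|=1$ and $\|H^{1/2}\xi\|\leq2\pi/h$, so
$\|(I+H)^{s/2}\xi\|\leq Ch^{-s}$ by H\"older's inequality.

If $s\geq1$, take $m=2$ and $n=1$, so that $P_{2,1}=0$. When $s>1$,
the fixed vector $\xi(\bt):=\exp(-t_1^2-t_2^2)$ is in the domain of
every power of $H$, and $\|\E_h\xi\|\geq ch$. When $s=1$, let
$\xi(\bt):=\min\{\log(1/h),\log_+(1/t_2)\}$. Then
\[
\|\E_h\xi\|=2^{-1/2}h\log(1/h)\qquad\text{and}\qquad
\|(I+H)^{1/2}\xi\|^2\leq C+\log(1/h).\qedhere
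\]
\end{proof}

\section{Dilations and the Bures distance}\label{sec:bures}

\begin{exmp}
The $*$-homomorphic dilations in \cite[Example~6.2]{Bel10} are limits
of walks with generators $\phi_h(a)=U_h^*\bigl(a\oplus\pi(a)\bigr)U_h$,
where $\pi$ is a $*$-homomorphism and
\[
U_h=\exp\left(h^{1/2}\begin{bmatrix}0&-r\\r^*&0\end{bmatrix}\right)
\begin{bmatrix}\e^{\I hg}&0\\0&w(\e^{\I hg}\otimes I_\mul)\end{bmatrix}
\]
for fixed bounded operators $g$, $r$ and $w$. The diagonal blocks of
$U_h$ and $U_h^*$ are power series in $h$, and the other blocks are
$h^{1/2}$ times such series. The same is therefore true of $\phi_h$,
with convergence in $\cb$ norm. Its top-left block is the identity map
at $h=0$, so the scaled generator is a power series in $h$, whose
constant term is the limit generator $\psi$. Thus
$\|\zeta-\psi\|_\cb=O(h)$. If $W=W^2_h$ and $f$ has square-integrable
derivative then the $*$-homomorphisms $J^W_n$ approximate the dilation
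on $\evec{f}$ with error $O(h)$.
\end{exmp}

The \emph{Bures distance} $\beta(\Phi_1,\Phi_2)$ between completely
positive maps on $\B(\ini)$ is the infimum of $\|V_1-V_2\|$ over all
Stinespring dilations $\Phi_i=V_i^*\pi(\cdot)V_i$ with a common
representation $\pi$. Kretschmann, Schlingemann and Werner
\cite[Theorem~1]{KSW08} proved that
$\beta(\Phi_1,\Phi_2)\leq\|\Phi_1-\Phi_2\|_\cb^{1/2}$. In the
situation below, this inequality and the usual first-order estimate in
$\cb$ norm give only the order $h^{1/2}$.

\begin{thm}
Let $A,G\in\B(\ini)$ and $B,L\in\B(\ini;\ini\otimes\mul)$ be such that
\[
\|G\|\leq M,\quad\|L\|\leq M,\quad\|A-I-hG\|\leq Mh^2
\quad\text{and}\quad\|B-h^{1/2}L\|\leq Mh^{3/2}.
\]
For $x\in\B(\ini)$, put
\[
\Phi(x):=A^*xA+B^*(x\otimes I_\mul)B\quad\text{and}\quad
\mathcal{L}(x):=G^*x+xG+L^*(x\otimes I_\mul)L.
\]
Then $\beta(\Phi^n,\e^{nh\mathcal{L}})\leq Ch$ whenever $nh\leq T$,
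where $C$ depends only on $M$ and $T$.
\end{thm}
\begin{proof}
Take $\opsp=\B(\ini)$,
\[
\phi(a):=(a\otimes I_\mmul)\begin{bmatrix}A&0\\B&0\end{bmatrix}
\qquad\text{and}\qquad
\psi(a):=(a\otimes I_\mmul)\begin{bmatrix}G&0\\L&0\end{bmatrix}.
\]
Then $\zeta$ and $\psi$ have $\cb$ norm at most $4M$, and
$\|\zeta-\psi\|_\cb\leq2Mh$. Let $t:=nh$, $W:=W^2_h$,
$V_1:=J^W_n(I)E_\Omega$ and $V_2:=j_t(I)E_\Omega$.
Theorem~\ref{thm:main} gives $\|V_1-V_2\|\leq Ch$.

As $W$ is isometric and preserves the vacuum, (\ref{eqn:walk}) shows
that $V_1^*(x\otimes I)V_1=\Phi^n(x)$. Let $(e_i)$ be an orthonormal
basis for $\mul$ and put $L_i:=E^{e_i}L$. By (\ref{eqn:chaos}), the
components of $V_2$ are
\[
\e^{(t-t_m)G}L_{i_m}\e^{(t_m-t_{m-1})G}\cdots L_{i_1}\e^{t_1G}
\qquad(0\leq t_1<\cdots<t_m<t).
\]
Hence $V_2^*(x\otimes I)V_2$ is the Dyson series for
$\e^{t\mathcal{L}}(x)$, with $L^*(\cdot\otimes I_\mul)L$ as the
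perturbation.
\end{proof}

\appendix

\section{A Hardy inequality}\label{apx:hardy}

Let $c_0,c_1,\ldots$ be non-negative. Since
$\sum_{d<2\ell}(d+1)^{-1/2}\leq2(2\ell)^{1/2}$, the Cauchy--Schwarz
inequality gives
\[
\ell^{-1}\Bigl(\sum_{d<2\ell}c_d\Bigr)^2
\leq4(2\ell)^{-1/2}\sum_{d<2\ell}(d+1)^{1/2}c_d^2.
\]
For fixed $d$, the sum of $(2\ell)^{-1/2}$ over the powers of two with
$2\ell\geq d+1$ is at most $(d+1)^{-1/2}/(1-2^{-1/2})$. Therefore
\[
\sum_\ell\ell^{-1}\Bigl(\sum_{d<2\ell}c_d\Bigr)^2
\leq\frac{4}{1-2^{-1/2}}\sum_dc_d^2\leq14\sum_dc_d^2.
\]

\end{document}
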